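\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide,float,tikz}
\usepackage[utf8]{inputenc}
\usepackage[lined,boxed]{algorithm2e}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Sep}{\mathit{Sep}}

\title{Recognizing merges of stack-sortable and separable permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A permutation is a merge of two classes if it splits into a member of the first class and a member of the second.
Jel\'inek, Opler and Valtr asked how hard it is to recognize merges when each of the two classes is either the class of separable permutations or a symmetry of the class of stack-sortable permutations.
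In this article we settle every case: the problem is NP-complete for two copies of the separable class, and polynomial otherwise.
The algorithm applies whenever one class is finitely based and of bounded width, and the other is defined by patterns of size at most $3$.
We also show that the bound on the width is needed, by giving a pattern $\alpha$ for which it is NP-complete to decide whether removing an increasing subsequence can destroy all occurrences of $\alpha$.
\end{abstract}

\section{Introduction}

Knuth \cite{Knuth} proved that one stack can sort a permutation exactly when this permutation avoids the pattern $231$.
Suppose now that there are two stacks, each with its own output, and that every element may be sent to either of them.
Both outputs can be made increasing exactly when the input splits into two subsequences avoiding $231$.
More generally, the \emph{merge} $\C\odot\D$ of two classes consists of the permutations whose points can be colored red and green so that the red points form a member of $\C$ and the green points a member of $\D$.
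We call such a coloring \emph{valid}.

Merges are a common tool in the study of patterns.
For instance, the inclusion $Av(1324)\subseteq Av(132)\odot Av(213)$ bounds the number of permutations avoiding $1324$ \cite{CJS}.
Their structure is studied in \cite{JV} and their growth in \cite{APV}.
Here we consider the \emph{recognition problem}: the classes $\C$ and $\D$ being fixed, decide whether a given permutation belongs to $\C\odot\D$.

The first results concern monotone subsequences.
Stankova \cite{Stankova} showed that $Av(12)\odot Av(21)$ has a finite basis, and K\'ezdy, Snevily and Wang \cite{KSW} extended this to unions of fixed numbers of increasing and decreasing subsequences.
All these classes are thus recognized in polynomial time.
Ekim, Heggernes and Meister \cite{EHM} gave a polynomial algorithm for the merge of a layered permutation and the reverse of a layered one.
The general problem was taken up by Jel\'inek, Opler and Valtr \cite{JOV}, whose work is the closest to ours.
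Their algorithms require one of the two classes to be recognizable by a streaming procedure with little memory, as are $Av(k\ldots21)$ and the layered permutations.
The other class may then be of the same kind, or may have decompositions of bounded width, like the class $\Sep$ of separable permutations.
They also proved that recognizing $Av(\alpha)\odot Av(\alpha)$ is NP-complete when $\alpha$ is simple of size at least $4$.
They left two questions open:
\begin{enumerate}
\item What is the complexity of the problem when $\C$ and $\D$ are any two, possibly equal, of the classes $Av(132)$, $Av(213)$, $Av(231)$, $Av(312)$ and $\Sep$?
\item For which classes $\C$ is $\C\odot Av(21)$ recognizable in polynomial time?
\end{enumerate}

In this article we answer the first question completely: $\Sep\odot\Sep$ is NP-complete and all other pairs are polynomial.
For the second question we give no classification, but we show that the problem is NP-complete for some class defined by a single pattern.

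Our starting point is the work of Pierrot and Rossin \cite{PR} on $2$-stack pushall sorting.
They encode sortings as colorings in which red avoids $132$, green avoids $213$, and two further bicolored patterns are forbidden.
Their key idea is that a few extremal points force the color of whole zones of the diagram.
As a result, a $\ominus$-indecomposable permutation of size $n$ has only $\mathcal O(n)$ such colorings.
Without the bicolored patterns this bound fails, since the identity has $2^n$ valid colorings.
However, the forcing of zones survives if it is applied at every block of the red permutation, and this gives our algorithm.
The hardness proof for $\Sep\odot\Sep$ also rests on forcing: the color of one point propagates through a large frame of auxiliary points.

\bigskip
We identify a permutation $\sigma=\sigma_1\ldots\sigma_n$ with its \emph{diagram}, the set of points $(i,\sigma_i)$.
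Any finite set of points with distinct abscissas and distinct ordinates is identified with the permutation having the same relative order.
The \emph{patterns} of $\sigma$ are the permutations formed by subsets of its diagram.
A \emph{class} is a set of permutations, including the empty one, that is closed under taking patterns.
We write $Av(B)$ for the class of permutations with no pattern in $B$.
The \emph{basis} of a class is the set of minimal permutations outside it.

An \emph{interval} is a set of points that are consecutive both in abscissas and in ordinates.
A permutation is \emph{simple} if its only nonempty intervals are the single points and the whole diagram.
The \emph{inflation} $\tau[\pi_1,\ldots,\pi_k]$ is obtained by replacing the $i$-th point of $\tau$ with an interval that is a copy of $\pi_i$.
We set $\pi\oplus\pi'=12[\pi,\pi']$ and $\pi\ominus\pi'=21[\pi,\pi']$.
The \emph{separable} permutations are those built from $1$ with $\oplus$ and $\ominus$, and $\Sep=Av(2413,3142)$ \cite{BBL}.
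Each of $132$, $213$, $231$, $312$ is a pattern of both $2413$ and $3142$, so the five classes of the first question are all contained in $\Sep$.

Section~\ref{sec:algo} describes the zones forced by a block of red points and derives the polynomial algorithm.
Section~\ref{sec:sep} proves hardness for two separable permutations, which completes the answer to the first question.
Section~\ref{sec:inc} deals with the second question, and Section~\ref{sec:conclusion} lists some remaining problems.

\section{Merges and bi-coloring}\label{sec:algo}

In this section we show that a partial coloring can be summarized by a bounded number of points, and we turn this into an algorithm.
We use the notion of width from \cite{JOV}, which goes back to Ahal and Rabinovich \cite{AR}.
A \emph{range} is a set of consecutive integers.

\begin{defn}
A nonempty permutation has \emph{width} at most $w$ if its points are the leaves of a rooted binary tree with the following property.
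For each node, the abscissas of the leaves below it form a union of at most $w$ ranges, and so do their ordinates.
\end{defn}

Separable permutations have width $1$, as shown by the tree that builds them with $\oplus$ and $\ominus$.

Until the end of the section, we fix a class $\C$ whose members have width at most $w$ and whose basis has only patterns of size at most $k$, with $k\geq3$.
We also fix a class $\D$ whose basis has only patterns of size at most $3$.
The input is a permutation $\sigma$ of size $n$.
We describe a coloring by its red set: a set $R\subseteq\sigma$ is \emph{valid} if $R\in\C$ and $\sigma\setminus R\in\D$.

\subsection{Forced zones in a valid coloring}

\begin{defn}
A \emph{frame} is a pair $F=(I,J)$ of nonempty subsets of $[1..n]$, each a union of at most $w$ ranges.
A point $(i,\sigma_i)$ lies in the \emph{core} of $F$ if both $i\in I$ and $\sigma_i\in J$, in its \emph{stripes} if exactly one of these conditions holds, and in its \emph{corners} if neither holds.
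A \emph{cell} of $F$ is the product of a maximal range of $I$ and a maximal range of $J$.

We write $F=F_1\sqcup F_2$ if $F_1=(I_1,J_1)$ and $F_2=(I_2,J_2)$ are frames such that $I$ is the disjoint union of $I_1$ and $I_2$, and $J$ is the disjoint union of $J_1$ and $J_2$.
\end{defn}

\begin{figure}[H]
\begin{center}
\begin{tikzpicture}[scale=.9]
\fill[green!20] (1,0) rectangle (3,1);
\fill[green!20] (1,3) rectangle (3,4);
\fill[green!20] (0,1) rectangle (1,3);
\fill[green!20] (3,1) rectangle (4,3);
\draw (0,0) rectangle (4,4);
\draw (1,0)--(1,4) (3,0)--(3,4) (0,1)--(4,1) (0,3)--(4,3);
\draw[very thick] (1,1) rectangle (3,3);
\node at (2,2) {core};
\foreach \x/\y in {.5/.5,3.5/.5,.5/3.5,3.5/3.5} \node at (\x,\y) {$*$};
\foreach \x/\y in {2/.5,2/3.5,.5/2,3.5/2} \node at (\x,\y) {$G$};
\node at (2,-.35) {$I$};
\node at (-.35,2) {$J$};
\end{tikzpicture}
\caption{A frame with $w=1$. If it surrounds an interval of the red permutation, its stripes are green. The corners are marked $*$.}
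\end{center}
\end{figure}

\begin{rem}\label{rem:cell}
Let $u$ be a point of the core.
If the abscissa of a point $v$ is not in $I$, then the horizontal order of $u$ and $v$ depends only on $v$ and on the cell of $u$.
The same holds vertically with $J$.
In particular, a point of the corners is in the same position relative to all points of a cell.
\end{rem}

\begin{prop}\label{prop:frames}
Let $R$ be a nonempty valid set, and take a tree showing that the permutation formed by $R$ has width at most $w$.
Let $R_t$ be the set of leaves below the node $t$.
Then there are frames $F_t$ such that:
\begin{itemize}
\item $R_t$ lies in the core of $F_t$ and $R\setminus R_t$ in its corners, so the stripes of $F_t$ are green;
\item $F_t=F_{t_1}\sqcup F_{t_2}$ if $t$ has children $t_1$ and $t_2$;
\item the frame of the root is $([1..n],[1..n])$.
\end{itemize}
\end{prop}

\begin{proof}
Assign each $i\in[1..n]$ to the rightmost point of $R$ with abscissa at most $i$, or to the leftmost point of $R$ if there is none.
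Let $I_t$ be the set of integers assigned to points of $R_t$.
Each red point receives its own abscissa, and horizontally consecutive red points together receive a range.
Hence $I_t$ is a union of at most $w$ ranges, and the red points with abscissa in $I_t$ are those of $R_t$.
Define $J_t$ in the same way with ordinates.
The frames $F_t=(I_t,J_t)$ have the three properties.
\end{proof}

Thus the color of every point in the stripes is known from the frame alone.
This lets us check in advance all patterns that avoid the corners.

\begin{defn}
A subset $R$ of the core of $F$ is \emph{admissible} for $F$ if $R\in\C$ and if the other points of the core, together with all points of the stripes, form a member of $\D$.
\end{defn}

\begin{rem}\label{rem:adm}
If $R$ lies in the core of $F$, $T$ lies in its corners and $R\cup T$ is valid, then $R$ is admissible for $F$, because classes are closed under patterns.
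For the frame $([1..n],[1..n])$, admissible means valid.
\end{rem}

\subsection{Signatures}

A frame may have exponentially many admissible sets, but few of them behave differently with respect to the corners.

\begin{defn}
Let $X$ be a subset of the core of $F$.
The \emph{$j$-profile} of $X$ is the set of patterns of size at most $j$ occurring in $X$, where each point of an occurrence is labeled by its cell.

Let $R$ be a subset of the core and $G$ the rest of the core.
The \emph{signature} of $R$ consists of the $k$-profile of $R$, the $2$-profile of $G$, and the leftmost, rightmost, lowest and highest points of $G$ in each cell that meets $G$.
\end{defn}

A frame has at most $w^2$ cells, so the number of profiles is bounded and the number of signatures is $\mathcal O(n^{4w^2})$.

\begin{prop}\label{prop:exchange}
Let $R$ and $R'$ be admissible for $F$ and have the same signature.
Let $T$ be a subset of the corners of $F$.
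If $R\cup T$ is valid, then $R'\cup T$ is valid.
\end{prop}

\begin{proof}
Suppose that $R'\cup T$ contains an occurrence of a basis element of $\C$.
Its points in $R'$ form a labeled pattern of size at most $k$, which also occurs in $R$.
By Remark~\ref{rem:cell}, substituting the second occurrence for the first gives the same basis element in $R\cup T$.
This is impossible, so $R'\cup T\in\C$.

Let $G$ and $G'$ be the complements of $R$ and $R'$ in the core.
Let $S$ be the set of points in the stripes, and $U$ the complement of $T$ in the corners.
We know that $G\cup S\cup U\in\D$.
Suppose that $G'\cup S\cup U$ contains an occurrence of a basis element $\beta$ of $\D$.
This occurrence meets $U$, because $R'$ is admissible.
It meets $G'$, because $S\cup U\in\D$.
There are two cases.
\begin{itemize}
\item The occurrence does not meet $S$.
It has at most two points in $G'$, and $G$ has the same $2$-profile as $G'$.
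As above, we obtain $\beta$ in $G\cup U$.
\item The occurrence meets $S$.
Since $|\beta|\leq3$, it consists of three points $g\in G'$, $s\in S$ and $u\in U$.
Assume that the abscissa of $s$ is in $I$ and its ordinate is not in $J$, the other case being symmetric.
Let $g_0$ be the leftmost point of $G'$ in the cell of $g$ if $g$ is to the left of $s$, and the rightmost one otherwise.
Then $g_0$ and $g$ are on the same side of $s$ horizontally.
By Remark~\ref{rem:cell}, they are also on the same side of $s$ vertically, and in the same position relative to $u$.
The signatures agree, so $g_0\in G$.
Hence $\{g_0,s,u\}$ is an occurrence of $\beta$ in $G\cup S\cup U$.
\end{itemize}
Both cases contradict $G\cup S\cup U\in\D$.
\end{proof}

\subsection{A polynomial algorithm}

Algorithm~\ref{algo} keeps one admissible set for each frame and each signature.
Dynamic programming over ranges of abscissas and ordinates is a known technique \cite{BBL,AR,JOV}.
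What allows its use here is Proposition~\ref{prop:exchange}.

\begin{algorithm}[H]
\KwData{a permutation $\sigma$ of size $n$.}
\KwResult{true if and only if $\sigma\in\C\odot\D$.}
\lIf{$\sigma\in\D$}{return true}
\For{each frame $F=(I,J)$, by increasing $|I|$}{
  $E(F)\longleftarrow\varnothing$\;
  Take as candidates all one-point subsets of the core of $F$, and all sets $R_1\cup R_2$ with $F=F_1\sqcup F_2$, $R_1\in E(F_1)$ and $R_2\in E(F_2)$\;
  \For{each candidate $R$ admissible for $F$}{
    \lIf{no set of $E(F)$ has the signature of $R$}{add $R$ to $E(F)$}
  }
}
Return true if and only if $E([1..n],[1..n])\neq\varnothing$\;
\caption{Merge$(\sigma)$}\label{algo}
\end{algorithm}

\begin{thm}\label{thm:poly}
Let $\C$ be a finitely based class of bounded width, and let $\D$ be a class whose basis has only patterns of size at most $3$.
Then Algorithm~\ref{algo} recognizes $\C\odot\D$ in polynomial time.
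\end{thm}

\begin{proof}
If the algorithm returns true, then $\sigma$ has a valid set by Remark~\ref{rem:adm}.
Conversely, suppose that $\sigma\notin\D$ has a valid set $R$.
Then $R$ is nonempty, and we take the frames $F_t$ of Proposition~\ref{prop:frames}.
We prove the following statement by induction on the node $t$, starting from the leaves:
\begin{quote}
if $T$ lies in the corners of $F_t$ and $R_t\cup T$ is valid, then $R'\cup T$ is valid for some $R'\in E(F_t)$.
\end{quote}
It is enough to find a candidate $Q$ for $F_t$ such that $Q\cup T$ is valid.
Indeed $Q$ is then admissible by Remark~\ref{rem:adm}, so $E(F_t)$ contains a set with the same signature, and Proposition~\ref{prop:exchange} applies.

If $t$ is a leaf, take $Q=R_t$.
Otherwise let $t_1$ and $t_2$ be its children.
The corners of $F_{t_1}$ contain both the core of $F_{t_2}$ and the corners of $F_t$, and the same holds with $t_1$ and $t_2$ exchanged.
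The statement for $t_1$, applied to $R_{t_2}\cup T$, gives $R_1\in E(F_{t_1})$ such that $R_1\cup R_{t_2}\cup T$ is valid.
The statement for $t_2$, applied to $R_1\cup T$, then gives $R_2\in E(F_{t_2})$ such that $R_1\cup R_2\cup T$ is valid.
We take $Q=R_1\cup R_2$.
This ends the induction.
At the root, with $T=\varnothing$, it shows that the algorithm returns true.

There are $\mathcal O(n^{4w})$ frames, each storing $\mathcal O(n^{4w^2})$ sets, so there are $\mathcal O(n^{8w+8w^2})$ candidates in all.
Testing admissibility and computing a signature take time $\mathcal O(n^k)$ by exhaustive search.
\end{proof}

\begin{cor}\label{cor:three}
The class $\C\odot Av(\beta)$ is recognizable in polynomial time whenever $|\beta|\leq3$ and $\C$ has finitely many simple permutations.
So is $Av(\alpha)\odot Av(\beta)$ whenever $|\alpha|\leq3$ and $|\beta|\leq3$.
\end{cor}

\begin{proof}
A class with finitely many simple permutations is finitely based, and each of its members of size at least $2$ is an inflation of one of these simple permutations, $12$ and $21$ included, by smaller members \cite{AA}.
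If they all have size at most $s$, joining the inflated blocks one at a time gives a tree of width at most $s$.
This proves the first claim.
For the second, if $\alpha$ or $\beta$ is not monotone, its class is contained in $\Sep$ and Theorem~\ref{thm:poly} applies.
If both are monotone, the merge is finitely based by \cite{KSW}.
\end{proof}

\section{Merging two separable permutations}\label{sec:sep}

Proposition~\ref{prop:exchange} fails for patterns of size $4$.
An occurrence may then use one point of the core, one point of the corners and two points of the stripes, and extremal points no longer summarize the core.
In this section we use such occurrences to carry truth values across the diagram.

\begin{thm}\label{thm:hard}
Let $\C$ and $\D$ be classes that contain $Av(2413,3142,3412)$ and are contained in $\Sep$.
Then recognizing $\C\odot\D$ is NP-hard.
\end{thm}

We first give three lemmas on forced colors, then the construction, and finally the two directions of the reduction.
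In this section, a coloring is called valid if both colors are separable.

\subsection{Pins and forced colors}

Take $N$ disjoint segments of the real line, called \emph{sites} and numbered from left to right.
Between any two consecutive sites take a further segment $Z$, disjoint from them, and draw a copy of $2413$ in the square $Z\times Z$.
We call this copy a \emph{guard}.
In a valid coloring every guard contains both colors.

\begin{defn}
A \emph{pin} is a point whose two coordinates lie in different sites $u<v$.
It is an \emph{upper} pin if its abscissa lies in $u$, and a \emph{lower} pin otherwise.
Its \emph{chord} is the pair $\{u,v\}$, and its \emph{span} is the real segment between its two coordinates.
Two chords $\{u,v\}$ and $\{u',v'\}$ \emph{cross} if $u<u'<v<v'$, or the same with the two chords exchanged.
\end{defn}

The next lemma plays the role of the classical link between stacks and noncrossing chords \cite{EI}.

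\begin{lem}\label{lem:cross}
In a valid coloring of a set of points containing the guards, two pins with crossing chords have different colors.
\end{lem}

\begin{proof}
Let $z$ and $z'$ be pins of the same color, with chords $\{u,v\}$ and $\{u',v'\}$ where $u<u'<v<v'$.
Choose guard points of this color: $g_1$ between $u$ and $u'$, $g_2$ between $u'$ and $v$, and $g_3$ between $v$ and $v'$.
If both pins are upper, then $z\,z'\,g_2\,g_3$ is a pattern $2413$.
If $z$ is upper and $z'$ is lower, then $z\,g_1\,g_3\,z'$ is a pattern $3142$.
The two other cases follow by reflection in the diagonal, which exchanges $2413$ and $3142$.
\end{proof}

We now view the sites as the vertices of a convex $N$-gon, with $N\geq4$.
A chord is a \emph{diagonal} if it is not a side of this polygon.
The \emph{crossing graph} of a set of diagonals joins two of them when they cross.

\begin{lem}\label{lem:complete}
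Let $\mathcal R$ and $\mathcal G$ be disjoint sets of diagonals, each without crossings.
In polynomial time one can extend them to disjoint triangulations $\mathcal R'$ and $\mathcal G'$ of the polygon.
The crossing graph of $\mathcal R'\cup\mathcal G'$ is then connected.
\end{lem}

\begin{proof}
Extend both sets to triangulations in any way.
Suppose that these share a diagonal $\delta$.
It does not belong to both original sets, say $\delta\notin\mathcal G$.
In the second triangulation, replace $\delta$ with the other diagonal of the quadrilateral formed by its two adjacent triangles.
The new diagonal crosses $\delta$, so it is not in the first triangulation.
The number of shared diagonals decreases, and we repeat until it is zero.

Let $K$ be a component of the crossing graph and $V$ the set of endpoints of its members.
Any diagonal $\delta$ with vertices of $V$ strictly on both sides crosses a member of $K$.
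Otherwise $K$ would have members on both sides of $\delta$, and no path of crossings could join them.

Suppose that $V$ misses some vertex.
Then there are $x,y\in V$ bounding an arc of the polygon whose interior contains vertices, none of them in $V$.
The chord $\{x,y\}$ is a diagonal, since either it belongs to $K$ or $V$ has a vertex on its other side.
One of the two triangulations does not contain it, and therefore contains a diagonal $\delta$ crossing it.
Now $\delta$ separates $x$ from $y$, so it crosses a member of $K$ and belongs to $K$.
But one endpoint of $\delta$ is not in $V$, a contradiction.
Hence $V$ contains every vertex, and every diagonal of $\mathcal R'\cup\mathcal G'$ crosses a member of $K$.
\end{proof}

The last lemma will be used to check that a coloring is valid.
A \emph{block} is a set of at most three points in a square $Z\times Z$, where the segment $Z$ may be a single point.

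\begin{lem}\label{lem:laminar}
Let $X$ be a union of pins and blocks.
Suppose that the segments of the blocks are pairwise disjoint and contain no coordinate of a pin.
Suppose also that the spans of the pins have distinct endpoints and are pairwise nested or disjoint.
Then $X\in Av(2413,3142,3412)$.
\end{lem}

\begin{proof}
We use induction on $|X|$.
Among the spans and the segments of the blocks, the maximal ones are pairwise disjoint.
If there are at least two, then $X=X_1\oplus X_2$ and we conclude by induction, since none of the three patterns has this form.
Otherwise $X$ is a single block, or some pin is in the top left or bottom right corner of $X$.
None of the three patterns begins with its maximum or ends with its minimum, so this pin lies in no occurrence and can be removed.
\end{proof}

\subsection{From formulas to permutations}

De Berg and Khosravi \cite{dBK} proved that satisfiability is NP-complete for the following formulas.
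Each clause has at most three literals, which are all positive or all negative.
The formula comes with a planar rectilinear drawing in which the variables lie on a line, the positive clauses above it and the negative clauses below it.

By repeatedly deleting a variable that has only one sign, together with its clauses, we may assume that every variable occurs with both signs.
We may also assume that some clause remains.
By repeating literals, we give each clause exactly three occurrences.
We then list the occurrences variable by variable.
For each variable the positive occurrences come first and the negative ones next, each group in the order of the drawing.

\begin{defn}\label{def:nested}
A formula in this form is called \emph{nested}.
By planarity, two clauses $c\neq c'$ of the same sign never \emph{interleave}: the list has no four occurrences belonging successively to $c,c',c,c'$.
\end{defn}

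Let $\varphi$ be a nested formula.
We build a permutation $\sigma_\varphi$ in five steps.

\paragraph{Sites.}
For each variable $x$ in turn, with positive occurrences $p_1,\ldots,p_r$ and negative occurrences $q_1,\ldots,q_s$, we create the sites
\[
p_1,\ \ldots,\ p_r,\ P_x,\ x,\ Q_x,\ q_1,\ \ldots,\ q_s .
\]
For each clause $c$, we insert a site $c$ just before the site of its second occurrence.
Finally we insert an empty site before every site, and we draw the guards.

\paragraph{Terminals.}
A \emph{terminal} is a point $(t,t)$ with $t$ in a site, and we denote it by $t$.
The site of a variable or of an occurrence has one terminal, with the same name as the site.
The other nonempty sites have the following terminals, from left to right:
\[
P_x:\ \bar p_r,\ldots,\bar p_1,\qquad
Q_x:\ \bar q_s,\ldots,\bar q_1,\qquad
c:\ c^1,c^3,c^2 .
\]
Consecutive terminals of a site are at distance $4$, and the site extends for a further distance $4$ on each side.

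\paragraph{Links.}
A \emph{run} $A$ is a nonempty set of consecutive terminals of one site.
We set $A^-=\min A-1$ and $A^+=\max A+1$.
If $A$ and $B$ are runs in different sites, with $A$ on the left, the \emph{link} $(A,B)$ consists of the upper pin $(A^+,B^+)$ and the lower pin $(B^-,A^-)$.
Its \emph{ends} are the segments $[A^-,A^+]$ and $[B^-,B^+]$.
Its two pins form a pattern $2413$ with any $a\in A$ and $b\in B$ (Figure~\ref{fig:gadgets}).

We add the following links, each with an \emph{intended color}.
Here $P_x$ and $Q_x$ stand for the runs of all terminals of these sites.
\begin{itemize}
\item Red links: $(P_x,x)$ for each variable $x$, and $(\bar q,q)$ for each negative occurrence $q$.
\item Green links: $(x,Q_x)$ for each variable $x$, and $(p,\bar p)$ for each positive occurrence $p$.
\item For each clause $c$ with occurrences $o_1<o_2<o_3$: the links $(o_1,c^1)$, $(c^2,o_2)$ and $(c^3,o_3)$.
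They are red if $c$ is positive and green if $c$ is negative.
We call this color the \emph{color of $c$}.
\end{itemize}

\paragraph{Additional pins.}
Let $\mathcal R$ consist of the chords of the red links and of the chord $\{o_1,o_3\}$ of each positive clause.
Define $\mathcal G$ likewise with the green links and the negative clauses.
These two sets are disjoint, and their members are diagonals thanks to the empty sites.

The set $\mathcal R$ has no crossing.
Indeed, the chords of one clause do not cross each other, and two positive clauses do not interleave.
The other red chords of a variable do not cross each other either, and they lie between $P_x$ and $q_s$, where no chord of a positive clause ends.
The same argument applies to $\mathcal G$, with the sites between $p_1$ and $Q_x$.

Let $\mathcal R'$ and $\mathcal G'$ be given by Lemma~\ref{lem:complete}.
On each of their chords that carries no link we put one upper pin, with intended color red for $\mathcal R'$ and green for $\mathcal G'$.
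The \emph{ends} of this pin are its two coordinates.
In each site and for each color, we place them so that all ends of this color are disjoint and come in the following order:
\begin{quote}
first the ends of chords going left, from the shortest to the longest, then the ends of chords going right, from the longest to the shortest.
\end{quote}
This is possible because the ends of the links are already in this order.
With this rule, the ends of two chords of the same color never alternate along the line.
In the site of a clause $c$, there is no link of the color opposite to that of $c$, and we put all ends of this opposite color to the left of $c^1-1$.
We choose the new coordinates distinct from all others, including those of the next step.

\paragraph{Twists.}
Let $c$ be a clause, with terminals $c^1=a$, $c^3=a+4$ and $c^2=a+8$.
We move $c^1$ to $(a+4,a)$ and $c^3$ to $(a,a+4)$, leaving the pins in place.
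We also add the point $z_c=(a+2,a+10)$.
Then $c^3\,z_c\,c^1\,c^2$ is a pattern $2413$.

\medskip
A red pin and a green pin may have the same abscissa or ordinate, and we break these ties by an arbitrarily small perturbation.
The guards, terminals, pins and points $z_c$ form the permutation $\sigma_\varphi$, which is computed in polynomial time.

\begin{figure}[H]
\begin{center}
\begin{tikzpicture}[scale=.55]
\draw[dotted] (-.5,-.5)--(6.5,6.5);
\draw[dashed] (2,1)--(2,6)--(5,6) (1,0)--(4,0)--(4,5);
\fill (1,1) circle (4pt) node[left] {$a$};
\fill (5,5) circle (4pt) node[right] {$b$};
\fill[red] (2,6) circle (4pt);
\fill[red] (4,0) circle (4pt);
\node[left] at (2,6) {$(A^+,B^+)$};
\node[right] at (4,0) {$(B^-,A^-)$};
\end{tikzpicture}
\qquad
\begin{tikzpicture}[scale=.3]
\foreach \x in {-1,5,9} \draw[dashed,red] (\x,-1.5)--(\x,11.5);
\foreach \y in {1,3,7} \draw[dashed,red] (-2,\y)--(11,\y);
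\fill (0,4) circle (7pt) node[above right] {$c^3$};
\fill (4,0) circle (7pt) node[below left] {$c^1$};
\fill (8,8) circle (7pt) node[above left] {$c^2$};
\fill[green!50!black] (2,10) circle (7pt);
\node[right] at (2,10) {$z_c$};
\end{tikzpicture}
\caption{A red link, and the site of a positive clause after the twist. On the right, the dashed lines lead to the pins of the three links.}\label{fig:gadgets}
\end{center}
\end{figure}

\begin{rem}\label{rem:twist}
No pin intended for the color of $c$ has its abscissa in $[a,a+4]$.
For the three links of $c$, the abscissas in this site are $a-1$, $a+5$ and $a+9$.
Any other such pin would have an end between those of $(o_1,c^1)$ and $(c^3,o_3)$.
By the order of the ends, its chord would go left beyond $o_1$ or right beyond $o_3$, and would cross $\{o_1,o_3\}$.

In particular, after the twist the pins of each link $(A,B)$ still form a pattern $2413$ with any terminal of $A$ and any terminal of $B$.
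\end{rem}

\subsection{Valid colorings and assignments}

\begin{prop}\label{prop:sound}
If $\sigma_\varphi\in\Sep\odot\Sep$, then $\varphi$ is satisfiable.
\end{prop}

\begin{proof}
Consider a valid coloring.
The crossing graph of $\mathcal R'\cup\mathcal G'$ is connected and has at least two vertices.
Each of its edges joins $\mathcal R'$ to $\mathcal G'$, and each chord carries a pin.
By Lemma~\ref{lem:cross}, the color of one pin thus forces the color of all pins.
After exchanging the two colors if necessary, every pin has its intended color.
By Remark~\ref{rem:twist}, the two runs of a link cannot both contain a terminal of the color of this link.

Let $c$ be a clause.
The point $z_c$ does not have the color of $c$.
Otherwise, take a guard point $g$ of this color between the sites $o_2$ and $o_3$.
The points
\[
z_c=(a+2,a+10),\qquad (a+5,o_3+1),\qquad (o_2-1,a+7),\qquad g
\]
would form a monochromatic $2413$, the second being the upper pin of $(c^3,o_3)$ and the third the lower pin of $(c^2,o_2)$.
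Since $c^3\,z_c\,c^1\,c^2$ is not monochromatic, some terminal $c^j$ has the color of $c$.

Declare a variable $x$ true if the terminal $x$ is green.
Let $x$ be the variable of the occurrence $o_j$.
If $c$ is positive, then $c^j$ is red.
Following the links, $o_j$ is green, $\bar o_j$ is red and $x$ is green.
If $c$ is negative, then $c^j$ is green, $o_j$ is red, $\bar o_j$ is green and $x$ is red.
In both cases $c$ is satisfied.
\end{proof}

\begin{prop}\label{prop:complete}
If $\varphi$ is satisfiable, then $\sigma_\varphi$ has a coloring in which both colors avoid $2413$, $3142$ and $3412$.
\end{prop}

\begin{proof}
Fix a satisfying assignment.
Give each pin its intended color, and give each guard two points of each color.
If $x$ is true, color green the terminal $x$ and the terminals of all occurrences of $x$, and color red all terminals of $P_x$ and $Q_x$.
If $x$ is false, do the opposite.
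In each clause $c$, choose an occurrence $o_j$ that satisfies it.
Give $c^j$ the color of $c$, and give the opposite color to $z_c$ and to the two other terminals.

Every link now has a run with no terminal of the color of the link.
For the links of a variable, this holds because their two runs have opposite colors.
For the link of the chosen terminal $c^j$, the terminal $o_j$ has the color opposite to that of $c$.
For the two other links of $c$, so does the terminal in the site $c$.

We consider the red points, the green ones being treated in the same way.
We move some of them without changing the permutation that they form.

First, the site of a positive clause has exactly one red terminal.
If it is $c^1$ or $c^3$, we slide it horizontally back to the diagonal.
By Remark~\ref{rem:twist}, it passes no other red point.

Next, let $(A,B)$ be a red link.
If $A$ has no red terminal, then no red point other than the two pins of the link has a coordinate in $[A^-,A^+]$.
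We may therefore move these pins to $(A^-,B^+)$ and $(B^-,A^+)$.
Otherwise $B$ has no red terminal, and we move them to $(A^+,B^-)$ and $(B^+,A^-)$.
In both cases their spans become $[A^-,B^+]$ and $[A^+,B^-]$, which are nested.
The ends of different red chords are disjoint and do not alternate, so all red spans are now nested or disjoint.

The remaining red points form blocks of three kinds: the two red points of a guard, the three red points in the square $[a,a+10]^2$ of a negative clause, and single terminals on the diagonal.
The segments of these blocks are disjoint and contain no coordinate of a red pin.
Lemma~\ref{lem:laminar} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
If $\varphi$ is satisfiable, then $\sigma_\varphi\in\C\odot\D$ by Proposition~\ref{prop:complete}.
If $\sigma_\varphi\in\C\odot\D$, then $\sigma_\varphi\in\Sep\odot\Sep$, and $\varphi$ is satisfiable by Proposition~\ref{prop:sound}.
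\end{proof}

Together with Section~\ref{sec:algo}, this answers the first question of Jel\'inek, Opler and Valtr.

\begin{thm}\label{thm:main}
Let $\C$ and $\D$ be among $Av(132)$, $Av(213)$, $Av(231)$, $Av(312)$ and $\Sep$.
Recognizing $\C\odot\D$ is NP-complete if $\C=\D=\Sep$, and polynomial in all other cases.
\end{thm}

\begin{proof}
The problem is in NP, since a coloring can be checked in polynomial time.
The first case is given by Theorem~\ref{thm:hard}.
In the other cases, one class is defined by a pattern of size $3$ and the other is finitely based of width $1$, so Theorem~\ref{thm:poly} applies.
\end{proof}

\begin{rem}
A permutation is separable exactly when its inversion graph is a cograph, that is, has no induced path on four vertices.
It is thus NP-complete to decide whether the vertices of a permutation graph can be split into two cographs.
Hardness was known for the larger class of comparability graphs \cite{HL}.
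\end{rem}

\section{Merging with an increasing permutation}\label{sec:inc}

Unless $\mathrm{P}=\mathrm{NP}$, Theorem~\ref{thm:hard} shows that the size $3$ in Theorem~\ref{thm:poly} cannot be raised to $4$.
We now show that the bound on the width cannot be dropped either, even for $\D=Av(21)$.
We use simple permutations as labels, in the spirit of the encodings of Garrabrant and Pak \cite{GP}.

\begin{defn}
The \emph{skeleton} of a nested formula is the following permutation.
From left to right, each occurrence in turn contributes three points: a \emph{post}, a \emph{terminal} and another post.
The six posts of a clause are numbered $1,\ldots,6$ from left to right.

The terminals lie below all posts.
From bottom to top they come variable by variable.
For each variable, the negative terminals come first and the positive ones next, each group being increasing.

The posts of each clause occupy six consecutive ordinates, called its \emph{band}, in the order $2,3,4,5,6,1$ from bottom to top.
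The bands are ordered from bottom to top like the first occurrences of their clauses.
\end{defn}

The nine points of a clause form the pattern $914526738$.
Two terminals form a pattern $21$ exactly when they are occurrences of the same variable with opposite signs.

\begin{lem}\label{lem:labels}
There are six distinct simple permutations $\gamma_1,\ldots,\gamma_6$, all of the same size $m\geq4$, that are patterns of no skeleton.
\end{lem}

\begin{proof}
The terminals of each sign are increasing.
Consider the posts with a given number in the clauses of a given sign.
They lie next to the $j$-th occurrences of their clauses, for a fixed $j$.
If three of them formed a pattern $312$, we would have clauses whose first occurrences come in the order $c_1,c_2,c_3$ and whose $j$-th occurrences come in the order $c_3,c_1,c_2$.
Then $c_1$ and $c_2$ would interleave, contrary to Definition~\ref{def:nested}.

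Hence every pattern of a skeleton is a union of $14$ subsequences avoiding $312$.
Such a union of size $m$ is determined by the subsequence owning each abscissa, the subsequence owning each ordinate, and the $14$ patterns.
At most $4^i$ permutations of size $i$ avoid $312$, so there are at most $14^{2m}4^m$ such unions.
The number of simple permutations of size $m$ is asymptotic to $m!/e^2$ \cite{AAK}, so any large enough $m$ will do.
\end{proof}

We fix these six permutations and set
\[
\alpha=914526738\,[\gamma_1,1,\gamma_2,\gamma_3,1,\gamma_4,\gamma_5,1,\gamma_6].
\]
Given a nested formula $\varphi$, let $\tau_\varphi$ be its skeleton in which every post numbered $i$ is inflated by $\gamma_i\ominus\gamma_i$.

\begin{prop}\label{prop:occ}
The occurrences of $\alpha$ in $\tau_\varphi$ are exactly the sets made of the three terminals of a clause and of one of the two copies of $\gamma_i$ in its post $i$, for $i=1,\ldots,6$.
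\end{prop}

\begin{proof}
These sets are clearly occurrences.
For the converse, consider first any occurrence of $\gamma_i$.
It meets each inflated post in an interval.
As $\gamma_i$ is simple, it either lies within one post or has at most one point in each post.
The second case is excluded by Lemma~\ref{lem:labels}.
Since $\gamma_i$ is not of the form $\pi\ominus\pi'$, the occurrence lies in one of the two halves of the post.
It is therefore this whole half, and the post has number $i$.

Now take an occurrence of $\alpha$.
Suppose that its $\gamma_1$ lies in the clause $c$ and its $\gamma_2$ in the clause $c'$.
As $\gamma_1$ is to the left of $\gamma_2$, the first occurrence of $c$ is not after that of $c'$.
As $\gamma_1$ is above $\gamma_2$, the band of $c$ is not below that of $c'$.
Hence $c=c'$.
The copies of $\gamma_3,\ldots,\gamma_6$ lie vertically between these two, so they belong to $c$ too.

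For $j=1,2,3$, the $j$-th remaining point lies horizontally between the chosen copies in the posts $2j-1$ and $2j$.
It is thus the $j$-th terminal of $c$ or a point of one of these two posts.
It also lies below the chosen copy of $\gamma_2$.
The only points of the band that can lie below this copy form the other half of post $2$, and they are then to its right.
So the point is the terminal.
\end{proof}

\begin{thm}\label{thm:inc}
For this pattern $\alpha$, recognizing $Av(\alpha)\odot Av(21)$ is NP-complete.
\end{thm}

\begin{proof}
The problem is in NP because $\alpha$ is fixed.
We show that $\varphi$ is satisfiable if and only if $\tau_\varphi\in Av(\alpha)\odot Av(21)$.

Given a satisfying assignment, color green the terminals of the true literals and color red everything else.
The green points are increasing.
Each clause has a green terminal, so the red points avoid $\alpha$ by Proposition~\ref{prop:occ}.

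Conversely, suppose that the green points are increasing and that the red points avoid $\alpha$.
The green points cannot meet both halves of a post, so each post has a half that is entirely red.
By Proposition~\ref{prop:occ}, each clause has a green terminal.
No variable has green terminals of both signs.
Making the literals of all green terminals true therefore satisfies $\varphi$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have determined the complexity of recognizing a merge of any two classes taken among the separable permutations and the four symmetries of the stack-sortable permutations.
A block of red points forces its stripes to be green, and against patterns of size $3$ the green points inside it are summarized by a few extremal ones.
This yields a polynomial algorithm for any finitely based class of bounded width.
The problem can become NP-complete if patterns of size $4$ are allowed, or if the width is unbounded.

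Several questions remain.
We made no attempt to lower the degree of the polynomial, and for pairs such as $Av(132)\odot Av(213)$ one may hope for an algorithm closer to the quadratic one known for pushall sorting.
The pattern $\alpha$ of Theorem~\ref{thm:inc} is very large, and we do not know the complexity of $Av(2413)\odot Av(21)$.
Finally, with three colors the stripes of a block are no longer forced, so our method does not decide whether a permutation splits into three stack-sortable subsequences.

\end{document}
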